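\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Localizing algebras without commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Troitsky proved that a non-zero quasinilpotent operator $Q$ with a
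  localizing commutant has a hyperinvariant subspace. We replace the
  commutant by any norm closed localizing algebra $\cA$ such that $QK$
  is quasinilpotent for each $K\in\cA$. Such an algebra has an
  invariant subspace if the limits in the localizing condition lie in
  a $\sigma$-compact set, or if the quasinilpotence is joint. An
  example shows that it may have none when neither is assumed.
\end{abstract}

\maketitle

Using the minimal vectors of Ansari and Enflo~\cite{AE}, in the form
given to them by Androulakis~\cite{An}, Troitsky~\cite{Tr} proved that a
non-zero quasinilpotent operator $Q$ on a Banach space has a
hyperinvariant subspace whenever its commutant satisfies a certain
compactness condition. Lomonosov, Radjavi, and Troitsky~\cite{LRT}
called the algebras with this property \emph{localizing}. Lacruz and
Rodr\'\i guez-Piazza~\cite{LR} replaced the commutant by the space of
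solutions of $QK=\lambda KQ$, and Lacruz~\cite{La} replaced it by the
Deddens algebra of $Q$, assumed closed. Some hypothesis besides
quasinilpotence is needed, as was shown by Read~\cite{Re} for Banach
spaces and recently in~\cite{OAI} for Hilbert space.

Each of these positive results rests on a relation that allows one to
move $Q$ past the operators $K$ and to collect a power of~$Q$. Here we
ask whether it is enough to know that every single product $QK$ is
quasinilpotent, as happens when $Q$ lies in the Jacobson radical of the
algebra. We show that the answer is yes for closed algebras under a
uniform version of the localizing condition. This also gives a theorem of
Burnside type. Under the original condition joint quasinilpotence of the
products suffices, but we construct an example in which their individual
quasinilpotence, even at a uniform rate, does not.

Throughout, $X$ is a real or complex Banach space, operators are bounded,
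and algebras need not be unital. An operator $T$ is quasinilpotent if
$\norm{T^n}^{1/n}\to0$. Invariant subspaces are understood to be closed,
non-zero, and proper, and an algebra without them is \term{transitive}.
If $\cA\neq\{0\}$ is transitive, then $\cA x$ is dense for every
$x\neq0$. We write $B(x_0,\varepsilon)$ for a closed ball of positive
radius, $B^\circ$ for the interior of a ball $B$, $\{Q\}'$ for the
commutant of $Q$, and $\cA_c$ for $\{K\in\cA:\norm K\leq c\}$.

An algebra $\cA$ is \term{localizing} if there is a closed ball $B$,
not containing $0$, in which every sequence $(x_n)$ has a subsequence
$(x_{n_i})$ such that $K_ix_{n_i}\to w$ for some $K_i\in\cA_1$ and some
$w\neq0$. We shall be concerned with the case where all the limits $w$ can
be taken from one $\sigma$-compact set. Only constant sequences will then
be needed, so we make the following definition. The algebra $\cA$ is
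\term{tightly localizing} if there is a $\sigma$-compact set
$\Sigma\subseteq X\setminus\{0\}$ such that $\overline{\cA_1x}$ meets
$\Sigma$ for all $x$ in a non-meager set.

Suppose that this is so, and write $\Sigma$ as a union of compact sets
$\Sigma_m$. The sets
$\{x:\overline{\cA_1x}\cap\Sigma_m\neq\varnothing\}$ are closed, so one of
them has interior. Thus there are a closed ball $B_0$ and a compact set
$\Sigma_0\not\ni0$ such that
\begin{equation}\label{eq:tight}
  \overline{\cA_1x}\cap\Sigma_0\neq\varnothing
  \qquad\text{for every }x\in B_0.
\end{equation}
In particular, $\cA$ is localizing. Moreover, for each sequence $(x_n)$ in
$B_0$ there are $K_n\in\cA_1$ such that all the vectors $K_nx_n$ lie in a
compact set which misses~$0$. If $X$ is separable, this last property,
applied to a dense sequence, gives \eqref{eq:tight} back. So in a separable
space the two notions differ in whether the operators are chosen before or
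after the subsequence.

Our main tool is the next lemma. As in Lomonosov's argument~\cite{Lo}, it
uses partitions of unity and a fixed point theorem. A direct application
of these gives only a vector $x$ with $x\in\overline{\cS x}$, which says
nothing about the spectrum of any one member of~$\cS$. We therefore
exchange the closure for actual operators in small portions, and show that
this process can fail to finish only by running into the spectrum.

\begin{lemma}
  Let $\cS$ be a bounded set of operators such that
  $\sum_{j=1}^\infty\lambda_jS_j\in\cS$ whenever $S_j\in\cS$,
  $\lambda_j\geq0$, and $\sum_j\lambda_j\leq1$. Let $B$ be a closed ball
  with $0\notin B$, and let $D\subseteq B^\circ$ be a compact set which
  meets $\overline{\cS x}$ for every $x\in B$. Then $I-S$ is not
  invertible for some $S\in\cS$.
\end{lemma}

\begin{proof}
  The set $\cS$ is convex and contains $0$. Let $C>0$ bound the norms of
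  its members. The closed convex hull of $D$ is compact and lies in
  $B^\circ$, so we may assume that $D$ is convex. Suppose that $I-S$ is
  invertible for every $S\in\cS$. Then
  $$R(\cC)=\max_{S\in\cC}\norm{(I-S)^{-1}}$$
  is finite for every non-empty norm compact set $\cC\subseteq\cS$.

  Put $F(x)=D\cap\overline{\cS x}$ for $x\in B^\circ$, and $F(x)=D$ for
  all other $x\in X$. The sets $F(x)$ are non-empty and convex. The graph
  of $F$ is closed, because $B^\circ$ is open and $\dist(y,\cS x)$ is a
  continuous function of $(x,y)$.

  Let $0\leq\tau\leq1$ and let $\cC\subseteq(1-\tau)\cS$ be compact. Call
  the pair $(\tau,\cC)$ \emph{admissible} if there are continuous maps
  $A\colon X\to\cC$ and $t\colon X\to[0,1]$ such that the set
  $$Z=\bigl\{x\in X: x-A(x)x\in t(x)F(x)\bigr\}$$
  is contained in an open set $\Omega\subseteq B^\circ$ on which $t=\tau$.
  The pair $(1,\{0\})$ is admissible: with $A=0$ and $t=1$ we have
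  $Z\subseteq D\subseteq B^\circ$.

  Fix an admissible pair, together with $A$, $t$, and $\Omega$, and
  consider the compact set
  $$L=\bigl\{\theta(I-S)^{-1}y:0\leq\theta\leq1,\ S\in\cC,\ y\in D\bigr\}.$$
  The map $x\mapsto t(x)\bigl(I-A(x)\bigr)^{-1}F(x)$ has closed graph, its
  values are non-empty convex subsets of $L$, and $Z$ is its set of fixed
  points. Hence $Z$ is compact. The Kakutani--Fan--Glicksberg
  theorem~\cite{Gl} asserts that a map with closed graph from a non-empty
  compact convex set to its non-empty convex subsets has a fixed point.
  Applying it on the closed convex hull of $L$, we get
  $Z\neq\varnothing$. If $\tau$ were $0$, a point $x\in Z$ would satisfy
  $\bigl(I-A(x)\bigr)x=0$ and so would be $0$, whereas $Z\subseteq B$.
  Therefore
  \begin{equation}\label{eq:pos}
    \tau>0\quad\text{for every admissible pair }(\tau,\cC).
  \end{equation}

  Let $R=R(\cC)$ and $s=\min\{\tau,\frac1{4CR}\}$. We claim that
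  \begin{equation}\label{eq:step}
    (\tau-s,\ \cC+s\conv\cF)\ \text{ is admissible for some finite }
    \cF\subseteq\cS\text{ with }0\in\cF.
  \end{equation}
  Note that $\cC+s\conv\cF$ is a compact subset of $(1-\tau+s)\cS$ for
  any such~$\cF$.

  Let $\rho\colon X\to B$ be the radial retraction. Since
  $\norm{z-\rho(z)}=\dist(z,B)$, we have
  $\norm{x-\rho(z)}\leq2\norm{x-z}$ for $x\in B$ and $z\in X$. For each $n$,
  compactness of $\rho(L)$ gives a finite set $\cF_n\subseteq\cS$,
  containing $0$, such that every $z\in\rho(L)$ satisfies
  $\dist(Sz,D)<\frac1n$ for some $S\in\cF_n$. Consequently, at each
  $x\in B$ at least one of the continuous functions
  $$\varphi_S(x)=\max\bigl\{0,\ 2C\dist(x,L)+\tfrac1n-\dist(Sx,D)\bigr\},
    \qquad S\in\cF_n,$$
  is positive. Put $a_n(x)=\sum_S\varphi_S(x)S\big/\sum_S\varphi_S(x)$.
  The map $a_n\colon B\to\conv\cF_n$ is continuous, and convexity of $D$
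  yields
  \begin{equation}\label{eq:approx}
    \dist\bigl(a_n(x)x,D\bigr)\leq2C\dist(x,L)+\tfrac1n
    \qquad(x\in B).
  \end{equation}
  Choose a continuous function $\chi\colon X\to[0,1]$ whose closed support
  lies in $\Omega$ and which equals $1$ on an open set $\Omega'\supseteq Z$.
  Define
  $$A_n=A+s\chi a_n,\qquad t'=t-s\chi,$$
  where $\chi a_n$ is extended by zero outside $B$. These are continuous
  maps from $X$ into $\cC+s\conv\cF_n$ and $[0,1]$, respectively, and
  $t'=\tau-s$ on $\Omega'$. To prove \eqref{eq:step} it suffices to find
  $n$ for which all solutions of $x-A_n(x)x\in t'(x)F(x)$ lie in $\Omega'$.

  Suppose that for every $n$ there is a solution $x_n\notin\Omega'$. Then
  $\chi(x_n)>0$, since otherwise $x_n\in Z$. Hence $x_n\in\Omega$ and
  $t(x_n)=\tau$. With $v_n=a_n(x_n)x_n$ and a suitable $y_n\in F(x_n)$ we
  have
  \begin{equation}\label{eq:sol}
    \bigl(I-A(x_n)\bigr)x_n=s\chi(x_n)v_n+\bigl(\tau-s\chi(x_n)\bigr)y_n.
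  \end{equation}
  If $v_n$ is replaced by a nearest point of $D$, the right hand side
  becomes a point of $\tau D$, which $\bigl(I-A(x_n)\bigr)^{-1}$ maps into
  $L$. So, by \eqref{eq:approx} and the choice of~$s$,
  $$\dist(x_n,L)\leq Rs\dist(v_n,D)\leq\tfrac12\dist(x_n,L)+\tfrac{Rs}n.$$
  Thus $\dist(x_n,L)\to0$, and then $\dist(v_n,D)\to0$ by
  \eqref{eq:approx}. Along a subsequence, $x_n\to x$, $v_n\to v\in D$, and
  $y_n\to y\in F(x)$. Here $x\notin\Omega'$ and
  $x\in\supp\chi\subseteq\Omega$. Since
  $\norm{a_n(x_n)x-v_n}\leq C\norm{x-x_n}$, we have
  $v\in\overline{\cS x}$, and so $v\in F(x)$. As $F(x)$ is convex, passing
  to the limit in \eqref{eq:sol} gives $x-A(x)x\in\tau F(x)$. This means
  that $x\in Z\subseteq\Omega'$, a contradiction. The claim is proved.

  Starting from $(\tau_0,\cC_0)=(1,\{0\})$ and applying \eqref{eq:step}
  repeatedly, we obtain admissible pairs $(\tau_j,\cC_j)$ with
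  $$\tau_{j+1}=\tau_j-s_j,\quad \cC_{j+1}=\cC_j+s_j\conv\cF_j,\quad
    s_j=\min\Bigl\{\tau_j,\frac1{4CR(\cC_j)}\Bigr\},$$
  where the sets $\cF_j\subseteq\cS$ are finite and contain $0$.
  By \eqref{eq:pos}, $s_j<\tau_j$ for all~$j$. Hence
  $s_j=\bigl(4CR(\cC_j)\bigr)^{-1}$ and $\sum_js_j\leq1$. The set
  $$\cC_\infty=\Bigl\{\sum_{j=0}^\infty s_jS_j:S_j\in\conv\cF_j\Bigr\}$$
  lies in $\cS$ and contains every $\cC_j$. It is compact, being a
  continuous image of $\prod_j\conv\cF_j$. Therefore
  $s_j\geq\bigl(4CR(\cC_\infty)\bigr)^{-1}>0$ for all $j$, which
  contradicts $\sum_js_j\leq1$.
\end{proof}

We can now state our main result. The operator $Q$ in it is not required
to commute with the algebra, or to belong to it.

\begin{theorem}
  Let $\cA$ be an algebra of operators on a real or complex Banach space
  $X$, and let $Q$ be a non-zero operator on $X$. Then $\cA$ has an
  invariant subspace in each of the following cases.
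  \begin{enumerate}
  \item[(a)] $\cA$ is norm closed and tightly localizing, and $QK$ is
    quasinilpotent for every $K\in\cA$.
  \item[(b)] $\cA$ is localizing, and for some $x\neq0$
    $$\liminf_{n\to\infty}\ \sup_{K_1,\dots,K_n\in\cA_1}
      \norm{QK_n\cdots QK_1x}^{1/n}=0.$$
  \end{enumerate}
  If, in addition, $\{Q\}'\subseteq\cA$, then this subspace is
  hyperinvariant for~$Q$.
\end{theorem}

\begin{remark}
  The theorem of~\cite{Tr} is the case $\cA=\{Q\}'$ of (b), since then
  $\norm{QK_n\cdots QK_1x}\leq\norm{Q^nx}$. For a closed Deddens algebra
  the same bound holds up to a factor $M^n$, so (b) also contains the
  theorem of~\cite{La}. The proof of (b) is Hilden's iteration~\cite{Mi},
  used as in \cite[Theorem~2.3]{LRT} and~\cite{La}. The substance of the
  theorem is~(a), where nothing is assumed about products with different
  factors.

  For a quasinilpotent $Q$, the existence of an algebra
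  $\cA\supseteq\{Q\}'$ as in (a) is also necessary for a hyperinvariant
  subspace $Y$ to exist. Indeed, take all operators which leave $Y$
  invariant and commute with $Q$ both on $Y$ and on $X/Y$. This algebra
  is tightly localizing, as it contains rank one operators.
\end{remark}

\begin{proof}
  Suppose that $\cA$ is transitive. In case (a) let $B_0$ and $\Sigma_0$
  be as in \eqref{eq:tight}, and in case (b) let $B_0$ be a ball which
  makes $\cA$ localizing. Pick $x_0\neq0$ in the range of $Q$ and
  $T\in\cA$ with $Tx_0\in B_0^\circ$. Choose
  $\varepsilon\in\bigl(0,\norm{x_0}\bigr)$ so small that
  $B=B(x_0,\varepsilon)$ satisfies $TB\subseteq B_0$. The open set
  $Q^{-1}B^\circ$ is not empty, so for every $w\neq0$ there is
  $T_w\in\cA$ with
  \begin{equation}\label{eq:return}
    QT_ww\in B^\circ.
  \end{equation}

  (a) Every $w\in\Sigma_0$ has a closed neighborhood $V_w$ with
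  $QT_wV_w\subseteq B^\circ$. Cover $\Sigma_0$ by
  $V_{w_1},\dots,V_{w_N}$, and put
  $$D=\bigcup_{k=1}^NQT_{w_k}(V_{w_k}\cap\Sigma_0),\qquad
    c=\norm T\max_k\norm{T_{w_k}},\qquad \cS=Q\cA_c.$$
  Then $D$ is a compact subset of $B^\circ$. If $x\in B$, then by
  \eqref{eq:tight} there are $K_i\in\cA_1$ with $K_iTx\to w\in\Sigma_0$.
  If $w\in V_{w_k}$, then $QT_{w_k}K_iTx\to QT_{w_k}w\in D$. So $D$ meets
  $\overline{\cS x}$. Since $\cA$ is closed, $\cS$ contains the sums
  required in the Lemma. We conclude that $I-QK$ is not invertible for
  some $K\in\cA$. This is impossible, because $QK$ is quasinilpotent.

  (b) There is $c>0$ such that every $z\in B$ satisfies $QKz\in B$ for
  some $K\in\cA_c$. Otherwise there would be $z_n\in B$ with
  $Q\cA_nz_n\cap B=\varnothing$. Along a subsequence
  $K_iTz_{n_i}\to w\neq0$ with $K_i\in\cA_1$, and \eqref{eq:return} gives
  $QT_wK_iTz_{n_i}\in B$ for large $i$. This contradicts the choice of
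  $z_{n_i}$ once $n_i\geq\norm{T_w}\norm T$.

  We may assume that $c\geq\norm{T_x}$. Starting with $K_1=T_x$, we find
  $K_n\in\cA_c$ such that $QK_n\cdots QK_1x\in B$ for all $n$. As
  $\dist(0,B)>0$, the lower limit in (b) is at least $1/c$, a contradiction.
\end{proof}

\bigskip

Lomonosov's lemma~\cite{Lo} says that if $\cA$ is a non-zero transitive
algebra and $Q\neq0$ is compact, then $1$ is an eigenvalue of $QK$ for some
$K\in\cA$. We have shown that if $\cA$ is also closed and tightly
localizing, then $1$ is in the spectrum of some $QK$ for \emph{every}
operator $Q\neq0$. In particular, {\it a norm closed, transitive, tightly
localizing algebra is semisimple.} The compactness of the sets $\Sigma_m$
cannot be relaxed to weak compactness. Every unital algebra on a separable
Hilbert space would then qualify, including the transitive commutant of
the quasinilpotent operator in~\cite{OAI}.

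Suppose that the closure of $\cA_1$ in the weak operator topology contains
a compact operator $K\neq0$. By convexity, $Kx\in\overline{\cA_1x}$ for all
$x$, so $\cA$ is tightly localizing with $\Sigma=KX\setminus\{0\}$. Hence
{\it a norm closed algebra with non-zero radical has an invariant subspace
as soon as some bounded net in it converges weakly to a non-zero compact
operator.} Lomonosov's lemma does not give this directly, because
quasinilpotence is not preserved by weak limits. Compact operators are
not needed for tightness, however: every unital Banach algebra, acting on
itself by left multiplication, is tightly localizing, with $\Sigma$ the set
of non-zero multiples of the unit. The next statement extends Lomonosov's
version of Burnside's theorem, which is the case of a compact~$Q$.

\begin{corollary}
  Let $\cA$ be a norm closed, transitive, tightly localizing algebra on a
  complex Banach space. Suppose that $0\neq Q\in\cA$ and that $QK$ has at
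  most countable spectrum for every $K\in\cA$. Then $\cA$ contains an
  operator of rank one and is strongly dense in the algebra of all
  operators.
\end{corollary}

\begin{proof}
  By the Theorem, $\Rad\cA=\{0\}$ and some $T\in Q\cA$ is not
  quasinilpotent. Its spectrum is countable, so it has a non-zero isolated
  point. The corresponding Riesz projection has the form $P=Tg(T)$ with
  $g$ holomorphic near $\sigma(T)$. By Runge's theorem $g(T)$ is a limit
  of polynomials in $T$, so $P\in Q\cA$. We regard
  $\cB=P\cA P\subseteq Q\cA$ as a closed unital algebra of operators on
  $PX$. It is semisimple, since $\Rad\cB=P(\Rad\cA)P$. Its elements have
  countable spectra as operators, and hence the same spectra in $\cB$,
  because a countable set does not separate the plane.

  By a theorem of Barnes~\cite[Theorem~2.2]{Ba}, a semisimple Banach
  algebra in which all spectra are at most countable has a minimal
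  one-sided ideal. So $\cB$ contains an idempotent $E\neq0$ with
  $E\cA E=E\cB E=\mathbb CE$. If $u=Eu\neq0$, then $E\cA u=\mathbb Cu$ is
  dense in $EX$. Thus $E=f(\cdot)u$ for some $f\in X^*$. As $\cA$ is closed
  and transitive, it contains $f(K\,\cdot)y$ for all $K\in\cA$ and
  $y\in X$. The functionals $f\circ K$ form a linear space which separates
  points, so $\cA$ agrees with any given operator on any given
  finite-dimensional subspace.
\end{proof}

One would like to merge the two parts of the Theorem by deleting the word
``tightly'' from~(a). This cannot be done.

\begin{proposition}
  Let $\sum_nb_nz^n=\exp(ze^z)$. Over either scalar field there are a
  Banach space and a norm closed, transitive, localizing algebra $\cA$ on
  it such that $\norm{K^n}\leq b_n\norm K^n$ for all $K\in\cA$ and
  $n\geq1$. In particular, every operator in $\cA$ is quasinilpotent.
\end{proposition}

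The algebra will be a weighted semigroup algebra in which powers decay
much faster than general products. That such behavior is possible goes
back to Dixon and M\"uller~\cite{DM}.

\begin{proof}
  For a finite sequence $\mu=(\mu_1,\dots,\mu_n)$ of countable ordinals,
  let $\ell_i$ be the largest $\ell\in\{0,\dots,i-1\}$ such that
  $\mu_{i-\ell},\dots,\mu_{i-1}\leq\mu_i$, and put
  $\pi(\mu)=\prod_i1/\ell_i!$. We shall define disjoint sets
  $\Gamma_\alpha$, $\alpha<\omega_1$, whose elements are called letters of
  level $\alpha$. Let $W_\alpha$ be the set of finite words in letters of
  level less than $\alpha$, including the empty word $e$, and let
  $W=\bigcup_\alpha W_\alpha$. For a word $w$ we denote by $\abs w$ its
  length, and by $\pi(w)$ the value of $\pi$ on its sequence of levels,
  with $\pi(e)=1$.

  Concatenation can only increase the numbers $\ell_i$, so
  $\pi(uv)\leq\pi(u)\pi(v)$. Directly from the definition,
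  \begin{equation}\label{eq:w1}
    \pi(ucv)=\frac{\pi(u)\pi(v)}{\abs u!}
    \qquad(u,v\in W_\beta,\ c\in\Gamma_\beta).
  \end{equation}
  If $w_1,\dots,w_n$ are non-empty words and $\mu_i$ is the highest level
  in $w_i$, then
  \begin{equation}\label{eq:w2}
    \pi(w_1\cdots w_n)\leq\pi(\mu_1,\dots,\mu_n)\,\pi(w_1)\cdots\pi(w_n).
  \end{equation}
  Indeed, fix a letter of level $\mu_i$ in $w_i$. In the product, the
  number $\ell$ attached to this letter grows by at least the number
  $\ell_i$ of the sequence $\mu$, and $(\ell+\ell_i)!\geq\ell!\,\ell_i!$.

  If $\beta=\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n$
  is finite, put $\varepsilon_\beta=2^{-n-1}$. Recursively, let
  $\Gamma_\beta$ consist of one letter $c$ for each scalar function $y_c$
  on $W_\beta$ such that
  \begin{equation}\label{eq:letters}
    \abs{y_c(u)}\leq\frac{\varepsilon_\beta\,\pi(u)}{2^{\abs u}\,\abs u!}
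    \qquad(u\in W_\beta).
  \end{equation}

  For a function $f$ on $W$ or on $W_\alpha$ let
  $\norm f=\sup_w\abs{f(w)}/\pi(w)$. Say that $f$ \emph{decays} if
  $\norm f<\infty$ and $\sup_{\abs w\geq n}\abs{f(w)}/\pi(w)\to0$ as
  $n\to\infty$. Let $X_\alpha$ be the Banach space of all decaying
  functions $x$ on $W$ which obey the following two rules for every
  $\beta\geq\alpha$:
  \begin{itemize}
  \item $x(ucv)=y_c(u)x(v)$ whenever $u,v\in W_\beta$ and
    $c\in\Gamma_\beta$;
  \item $x(w)=0$ whenever $w\in W_{\beta+1}$ has at least two letters of
    level $\beta$.
  \end{itemize}
  The spaces $X_\alpha$ increase. Their union $X$ is complete, because each
  of its countable subsets lies in one $X_\alpha$.

  By transfinite recursion, every function $f$ on $W_\alpha$ has a unique
  extension $x$ to $W$ that obeys these rules. By \eqref{eq:w1} and
  \eqref{eq:letters}, the first rule gives
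  \begin{equation}\label{eq:ext}
    \frac{\abs{x(ucv)}}{\pi(ucv)}\leq
    \varepsilon_\beta2^{-\abs u}\,\frac{\abs{x(v)}}{\pi(v)}.
  \end{equation}
  Since $\varepsilon_\beta\leq\frac12$, induction on $\beta$ shows that
  extending $f$ changes neither $\norm f$ nor
  $\sup_w2^{\abs w}\abs{f(w)}/\pi(w)$. Hence $x$ decays if $f$ has finite
  norm and vanishes on all sufficiently long words. By approximation, $x$
  decays whenever $f$ does. Thus restriction maps $X_\alpha$ isometrically
  onto the space of decaying functions on $W_\alpha$.

  For $v\in W$ put $(T_vx)(w)=x(wv)$. Then $T_v$ leaves $X_\alpha$
  invariant whenever $v\in W_\alpha$, so it acts on $X$. Also
  $\norm{T_v}\leq\pi(v)$ and $T_uT_v=T_{uv}$. Let $\cA$ be the algebra of
  all operators $K=\sum_{v\neq e}a_vT_v$ with
  $\sum_v\abs{a_v}\pi(v)<\infty$. The coefficients of such a $K$ are
  supported in some $W_\alpha$, and $(Kx)(e)=\sum_va_vx(v)$. Testing on the
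  extensions of finitely supported functions on $W_\alpha$, we get
  $\norm K=\sum_v\abs{a_v}\pi(v)$. So $\cA$ is norm closed.

  Let $\norm K=1$, and let $p(\alpha)$ be the sum of $\abs{a_v}\pi(v)$
  over the words $v$ of highest level $\alpha$. Then $p$ is a probability
  distribution, and \eqref{eq:w2} shows that
  $\norm{K^n}\leq\mathbb E\,\pi(\mu_1,\dots,\mu_n)$, where the $\mu_i$ are
  independent with distribution $p$. Cut $\mu$ into blocks from the right:
  the last block is $(\mu_{n-\ell_n},\dots,\mu_n)$, and the rest is cut in
  the same way. If the blocks have lengths $k_1+1,\dots,k_r+1$, then
  $\pi(\mu)\leq\prod_j1/k_j!$, and the last terms of the blocks strictly
  decrease from left to right. For prescribed lengths, this has probability
  at most $1/r!$. Therefore
  $$\norm{K^n}\leq\sum_{r=1}^n\frac1{r!}\sum_{k_1+\dots+k_r=n-r}
    \frac1{k_1!\cdots k_r!}=b_n.$$
  Since $\exp(ze^z)$ is entire, $b_n^{1/n}\to0$.

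  For $c\in\Gamma_\beta$, let $z_c$ be the element of $X_{\beta+1}$ which
  equals $y_c$ on $W_\beta$ and vanishes on $W_{\beta+1}\setminus W_\beta$.
  Comparing restrictions to $W_{\beta+1}$, we see that
  \begin{equation}\label{eq:rank}
    T_cx=x(e)z_c\qquad(x\in X_\beta).
  \end{equation}
  Let $x_0\in X_0$ satisfy $x_0(e)=1$, so that $\norm{x_0}=1$. A sequence
  $(x_n)$ in $B(x_0,\frac12)$ lies in $X_\beta$ for some limit ordinal
  $\beta$. There is $c\in\Gamma_\beta$ for which $y_c$ equals $\frac12$ at
  $e$ and vanishes elsewhere. As $\abs{x_n(e)}\geq\frac12$, the operators
  $K_n=\bigl(2x_n(e)\bigr)^{-1}T_c$ belong to $\cA_1$, and
  $K_nx_n=\frac12z_c\neq0$ for all $n$. Thus $\cA$ is localizing.

  Finally, let $x,z\in X$ with $x\neq0$, and let $\delta>0$. We approximate
  $z$ by a vector in $\cA x$. After replacing $x$ by a multiple of some
  $T_vx$, we may assume that $x(e)=1$. Choose $\beta$ with
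  $x,z\in X_\beta$ and $\varepsilon_\beta<\delta$. By truncation, there is
  $y\in X_\beta$ which vanishes on all sufficiently long words of
  $W_\beta$ and satisfies $\norm{y-z}<\delta$ and $\norm y\leq\norm z$. For
  small $\theta>0$, the restriction of $\theta y$ to $W_\beta$ satisfies
  \eqref{eq:letters}, so it is $y_c$ for some $c\in\Gamma_\beta$. The norm
  of $\theta^{-1}z_c-y$ can be computed on $W_{\beta+1}$, and by
  \eqref{eq:ext} it is at most $\varepsilon_\beta\norm y$. Now
  \eqref{eq:rank} gives
  $\norm{\theta^{-1}T_cx-z}\leq\delta\norm z+\delta$. Hence $\cA$ is
  transitive.
\end{proof}

No subsequences were needed in this example, but the space is not
separable. On a separable space the same property would make $\cA$ tightly
localizing, which the Theorem forbids. We do not know whether a norm
closed, transitive, localizing algebra on a separable space must be
semisimple.

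\begin{thebibliography}{99}

\bibitem{An}
G.~Androulakis, \emph{A note on the method of minimal vectors},
Contemp. Math. \textbf{321} (2003), 29--36.

\bibitem{AE}
S.~Ansari and P.~Enflo, \emph{Extremal vectors and invariant subspaces},
Trans. Amer. Math. Soc. \textbf{350} (1998), 539--558.

\bibitem{Ba}
B.~A. Barnes, \emph{On the existence of minimal ideals in a Banach
algebra}, Trans. Amer. Math. Soc. \textbf{133} (1968), 511--517.

\bibitem{DM}
P.~G. Dixon and V.~M\"uller, \emph{A note on topologically nilpotent Banach
algebras}, Studia Math. \textbf{102} (1992), 269--275.

\bibitem{Gl}
I.~L. Glicksberg, \emph{A further generalization of the Kakutani fixed
point theorem, with application to Nash equilibrium points},
Proc. Amer. Math. Soc. \textbf{3} (1952), 170--174.

\bibitem{La}
M.~Lacruz, \emph{Invariant subspaces and Deddens algebras},
arXiv:1403.5093.

\bibitem{LR}
M.~Lacruz and L.~Rodr\'\i guez-Piazza, \emph{Localizing algebras and
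invariant subspaces}, arXiv:1308.4995.

\bibitem{Lo}
V.~I. Lomonosov, \emph{Invariant subspaces of the family of operators that
commute with a completely continuous operator}, Funct. Anal. Appl.
\textbf{7} (1973), 213--214.

\bibitem{LRT}
V.~I. Lomonosov, H.~Radjavi, and V.~G. Troitsky, \emph{Sesquitransitive
and localizing operator algebras}, Integral Equations Operator Theory
\textbf{60} (2008), 405--418.

\bibitem{Mi}
A.~J. Michaels, \emph{Hilden's simple proof of Lomonosov's invariant
subspace theorem}, Adv. Math. \textbf{25} (1977), 56--58.

\bibitem{OAI}
OpenAI, \emph{Backward intertwiners and a transitive commutant}, preprint,
2026, \texttt{github.com/openai/math}.

\bibitem{Re}
C.~J. Read, \emph{Quasinilpotent operators and the invariant subspace
problem}, J. London Math. Soc. (2) \textbf{56} (1997), 595--606.

\bibitem{Tr}
V.~G. Troitsky, \emph{Minimal vectors in arbitrary Banach spaces},
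Proc. Amer. Math. Soc. \textbf{132} (2004), 1177--1180.

\end{thebibliography}

\end{document}
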